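# A Short Proof of the Tight Bounds for Learning Homotopy in Euclidean Spaces and Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attali, Dal Poz Kouřimská, Fillmore, Ghosh, Lieutier, Stephenson and Wintraecken determined how sparse and how noisy a sample of a set of positive reach may be, if a union of balls centred at the sample is to recover the homotopy type of the set. We give a short proof of their bounds and of their tightness.

- One comparison lemma, whose content is that half-planes are convex, handles Euclidean and Riemannian ambient spaces together.
- The bound for manifolds is the bound for sets, evaluated at other parameters.
- Tightness follows from compactness and a winding number.

We also make explicit two restrictions that the original arguments need in positive curvature.

## 1 Introduction

When does a union of balls around a sample have the shape of the sampled set? And why does the answer have the form it has?

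Niyogi, Smale and Weinberger [11] gave sufficient conditions for submanifolds of Euclidean space. Attali et al. [3] found the exact conditions in terms of the reach $R$, the density $\varepsilon$ and the noise $\delta$. In $\mathbb R^n$ they read
$$\varepsilon+\sqrt2\,\delta\le(\sqrt2-1)R\quad\text{for sets},\qquad (R-\delta)^2-\varepsilon^2\ge(4\sqrt2-5)R^2\quad\text{for manifolds with }\delta\le\varepsilon .$$
They also obtained the analogues in Riemannian manifolds with a lower curvature bound.

This article addresses the second question. We show that all these conditions say that one isosceles right triangle has a short enough hypotenuse, and we use this to prove sufficiency and tightness in all curvatures at once.

## 2 State-of-the-art

### 2.1 Sets of positive reach

The Euclidean theory is due to Federer [7], and was carried to Riemannian manifolds by Kleinjohann [9] and Bangert [4]. The fact needed here is that a shortest geodesic to the set can be prolonged up to the reach. In [3] this comes from Federer's results in $\mathbb R^n$. In the Riemannian case it comes from the generalized gradient flow of Albano et al. [1] and a description of the superdifferential of the distance function [3, Appendix G]. We use instead the fixed point argument by which Vlasov showed that boundedly compact Chebyshev sets are suns; see [12].

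### 2.2 Homotopy learning

Retracting a union of balls along normal segments goes back to [11]; see also Chazal and Lieutier [5]. The constant $3-\sqrt8$ for $\varepsilon=\delta$ appears in [11] and [2]. Recent applications such as [8] quote the results of [3], and we know of no other proof of the tight bounds.

We keep two ideas from [3]. One is to first cover an $\alpha$-neighbourhood of the set and then study the normal segments beyond it. The other is the shape of the counterexamples: many annuli or tori, each with a trimmed sample and two extra points in its hole.

## 3 Contribution

### 3.1 The bounds

Both steps of the sufficiency proof become applications of one form of the classical point-on-side comparison (Lemma 3). The manifold bound then reduces to the set bound with $(\varepsilon,\delta)$ replaced by a pair $(\lambda,\lambda)$. This removes the normal cones, the non-smooth analysis and the separate optimization for each sign of the curvature. Beyond elementary geometry and topology, we use only Toponogov's hinge theorem and Brouwer's fixed point theorem.

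### 3.2 Tightness

In [3] the examples are built recursively, so that each spurious cycle is born when its predecessor dies. This requires showing that certain triangles and tetrahedra contain their circumcentres, and following the homology through its transitions. We only look at the moment when two balls first touch, and leave the rest to compactness.

### 3.3 Scope

For a curvature bound $\kappa\le0$, which includes $\mathbb R^n$, we prove the bounds and their tightness for all parameters. For $\kappa>0$ we impose two restrictions that are not printed in [3]; see Appendix II.

- We assume $R+\varepsilon<\pi/\sqrt\kappa$. Without this, the bound for sets is false.
- We prove tightness for manifolds only when $R\le\pi/(4\sqrt\kappa)$. The construction of [3] has the same limitation.

## 4 Results

### 4.1 Setting

Balls $B(p,r)$ are closed. We write $A^r=\bigcup_{a\in A}B(a,r)$, and $d_S$ for the distance to $S$. Geodesics have unit speed.

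> **Assumption 1.** $N$ is a complete Riemannian manifold with sectional curvatures at least $\kappa$, scaled so that $\kappa\in\{0,1,-1\}$. The closed non-empty set $S\subseteq N$ has *reach at least* $R>0$: every point of $U=\{d_S<R\}$ is joined to $S$ by exactly one shortest geodesic. The sample $P\subseteq N$ satisfies
> $$S\subseteq P^\varepsilon,\qquad P\subseteq S^\delta,\qquad 0\le\varepsilon,\delta<R .$$
> If $\kappa=1$, then $\dim N\ge2$ and $R+\varepsilon<\pi$.

This is the cut locus reach of [3], and the usual reach in $\mathbb R^n$. We call the general situation the *set case*. In the *manifold case* we also assume that $S$ is a $C^1$ submanifold without boundary, that $\delta\le\varepsilon$, and, as in [3], that $R\le\pi/2$ if $\kappa=1$. Requiring $C^1$ loses nothing, since topological submanifolds of positive reach are $C^{1,1}$ [10, Proposition 1.4].

For $x\in U$, let $v(x)$ be the unique vector at $x$ with $|v(x)|=d_S(x)$ and $\exp_xv(x)\in S$. If $x_j\to x$, every limit point of the bounded sequence $v(x_j)$ has these two properties, so $v$ is continuous. Hence $(x,s)\mapsto\exp_x(sv(x))$, $s\in[0,1]$, is a deformation retraction of $U$ onto $S$. It ends in the closest point projection $\pi_S$. Our task is to show that it preserves $P^r$.

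A geodesic $\gamma:\mathbb R\to N$ is a *normal ray* if $d_S(\gamma(t))=t$ for $0\le t\le R$. Every normal ray satisfies
$$d(p,\gamma(R))\ge R-\delta\qquad\text{for all }p\in P.\tag{1}$$
The next lemma is proved in Section A.1.

**Lemma 2.** *(i) Every $x\in U\setminus S$ equals $\gamma(d_S(x))$ for some normal ray $\gamma$.*

*(ii) If $S$ is a $C^1$ submanifold and $\gamma$ is a normal ray, then so is $t\mapsto\gamma(-t)$.*

Let $X^n$ be the simply connected space of dimension $n$ and constant curvature $\kappa$. Write $x\oplus y$ for the hypotenuse of a right triangle in $X^2$ with legs $x$ and $y$. For $\kappa=0,1,-1$ it is
$$\sqrt{x^2+y^2},\qquad\arccos(\cos x\cos y),\qquad\operatorname{arccosh}(\cosh x\cosh y),$$
where $x,y\in[0,\pi]$ if $\kappa=1$. These formulas show three things:

- $\oplus$ is commutative and associative, and $x\oplus0=x$.
- $x\oplus y$ is strictly increasing in $y$, provided $x<\pi/2$ if $\kappa=1$.
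- For fixed $x+y$, the value $x\oplus y$ is smallest when $x=y$. For $\kappa=\pm1$, use $2\cos x\cos y=\cos(x+y)+\cos(x-y)$ or its hyperbolic version.

### 4.2 The geometric argument

Fix a geodesic $\bar\gamma:\mathbb R\to X^2$. We use the following classical result.

**Toponogov's hinge theorem** [6, Theorem 2.2(B)]. *Let $\gamma$ be a geodesic of $N$, not necessarily shortest. Join $\gamma(t_0)$ to a point $p$ by a shortest geodesic. Let $\bar p\in X^2$ be the end of a segment of the same length that leaves $\bar\gamma(t_0)$ at the same angle. Then $d(p,\gamma(t))\le d(\bar p,\bar\gamma(t))$ for all $t$, with $|t-t_0|\le\pi$ if $\kappa=1$.*

**Lemma 3.** *Let $\gamma$ be a geodesic of $N$, $p\in N$, $w\in X^2$ and $t_1<t_2$, with $t_2-t_1<\pi$ if $\kappa=1$. Suppose that*
$$d(p,\gamma(t))\ge d(w,\bar\gamma(t))$$
*holds at $t_1$ and $t_2$, strictly at one of them. Then it holds strictly on $(t_1,t_2)$.*

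*Proof.* Take $t_0\in(t_1,t_2)$ and $\bar p$ as in the hinge theorem. Both $\bar\gamma(t_1)$ and $\bar\gamma(t_2)$ lie in the closed half-plane of points at least as close to $w$ as to $\bar p$, and one lies in the open half-plane. Therefore $\bar\gamma(t_0)$ lies in the open half-plane, and $d(p,\gamma(t_0))=d(\bar p,\bar\gamma(t_0))>d(w,\bar\gamma(t_0))$. ∎

**Theorem 4.** *Let $0\le\alpha<R$ and $r\ge0$, with $r<\pi/2$ if $\kappa=1$. Suppose that*
$$S^\alpha\subseteq P^r\qquad\text{and}\qquad r\oplus(R-\alpha)\le R-\delta .$$
*Then $P^r$ contains the shortest geodesic from each of its points to $S$, and deformation-retracts onto $S$ along these geodesics.*

*Proof.* We have $r<r\oplus(R-\alpha)\le R-\delta$, so $P^r\subseteq U$. Let $x\in B(p,r)\setminus S$ with $p\in P$, and write $x=\gamma(t)$ as in Lemma 2(i). We must show that $\gamma(s)\in P^r$ for $0\le s<t$. For $s\le\alpha$ this is the first hypothesis.

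Let $\alpha<s<t$, and suppose that $d(p,\gamma(s))>r$. Take $w$ at distance $r$ from $\bar\gamma(s)$ on the perpendicular to $\bar\gamma$. By (1),
$$d(p,\gamma(R))\ge R-\delta\ge r\oplus(R-s)=d(w,\bar\gamma(R)).$$
Lemma 3 on $[s,R]$ gives $d(p,x)>r\oplus(t-s)\ge r$, a contradiction. ∎

### 4.3 Bounds on the sampling parameters

The next two propositions are proved together in Section A.2.

**Proposition 5 (sets).** *Suppose that*
$$\begin{aligned}\varepsilon+\sqrt2\,\delta&\le(\sqrt2-1)R&&\text{if }\kappa=0,\\ 2\cos(R-\delta)-\cos(R+\varepsilon)&\le1&&\text{if }\kappa=1,\\ 2\cosh(R-\delta)-\cosh(R+\varepsilon)&\ge1&&\text{if }\kappa=-1.\end{aligned}\tag{2}$$
*Then $P^r$ deformation-retracts onto $S$ along $\pi_S$ for $r=(R+\varepsilon)/2$. If $\kappa=0$, the same holds for every $r<R$ in*
$$\Big[\tfrac12\big(R+\varepsilon-\sqrt\Delta\big),\ \tfrac12\big(R+\varepsilon+\sqrt\Delta\big)\Big],\qquad\Delta=2(R-\delta)^2-(R+\varepsilon)^2.\tag{3}$$

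The condition $r<R$ only removes one endpoint, and only when $\varepsilon=\delta=0$.

In the manifold case, define $h,\lambda\in[0,\varepsilon]$ by
$$h\oplus\lambda=\varepsilon,\qquad h\oplus(R-\lambda)=R-\delta.\tag{4}$$
There is exactly one solution. Indeed, let $\lambda$ run from $0$ to $\varepsilon$, with $h$ given by the first equation. Then $h\oplus(R-\lambda)$ decreases strictly from $\varepsilon\oplus R\ge R$ to $R-\varepsilon\le R-\delta$.

**Proposition 6 (manifolds).** *In the manifold case, suppose that (2) holds with $(\lambda,\lambda)$ in place of $(\varepsilon,\delta)$. Then $P^r$ deformation-retracts onto $S$ along $\pi_S$ for $r=h\oplus\frac{R+\lambda}2$. If $\kappa=0$, the same holds for $r=\sqrt{h^2+u^2}$, where $u<R$ is any number in the interval (3) for $(\lambda,\lambda)$.*

*The hypothesis is equivalent to the condition of [3], namely*
$$\begin{aligned}&(R-\delta)^2-\varepsilon^2\ge(4\sqrt2-5)R^2&&\text{if }\kappa=0,\\ &E^2\le\cos^2(R-\delta)+F^2&&\text{if }\kappa=1,\\ &E\ge0\ \text{ and }\ E^2\ge\cosh^2(R-\delta)-F^2&&\text{if }\kappa=-1.\end{aligned}\tag{5}$$
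*Here, with $(\operatorname{cs},\operatorname{sn})=(\cos,\sin)$ or $(\cosh,\sinh)$ respectively,*
$$E=3\operatorname{cs}(R-\delta)-2\operatorname{cs}\varepsilon\operatorname{cs}R,\qquad F=\frac{\operatorname{cs}\varepsilon-\operatorname{cs}(R-\delta)\operatorname{cs}R}{\operatorname{sn}R}.$$

### 4.4 Tightness of the bounds on the sampling parameters

**Proposition 7.** *Let $R,\varepsilon,\delta$ be as in Assumption 1, and suppose that one of the following holds.*

- *Set case: (2) fails and $n\ge2$.*
- *Manifold case: (5) fails, $\delta\le\varepsilon$, $n\ge3$, and $R\le\pi/4$ if $\kappa=1$.*

*Then there are compact sets $S$ and $P$ satisfying Assumption 1, with $S$ a closed surface in the manifold case, such that $P^r$ and $S$ have different homology for every $r\ge0$. The ambient space is $X^n$ if $\kappa\le0$. If $\kappa=1$ it is, as in [3], a finite disjoint union of copies of $X^n$.*

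The proof is in Section A.3.

## 5 Future work

We do not know whether (5) is tight for $\kappa=1$ and $\pi/4<R\le\pi/2$. The best bound for curves, a question raised in [3], is also not addressed here.

## Appendix I: The technical statements and proofs

### A.1 Normal rays

*Proof of Lemma 2.* (i) Let $\gamma$ be the shortest geodesic from $S$ to $x$, prolonged to all of $\mathbb R$. Let $\tau>0$ be the largest $t\le R$ with $d_S(\gamma(t))=t$, and suppose that $\tau<R$. Choose a small closed coordinate ball $D\subseteq U\setminus S$ centred at $y=\gamma(\tau)$.

Let $\sigma_s$ move each point of $D$ a distance $s$ along its shortest geodesic to $S$. This map is continuous, and tends uniformly to the identity as $s\to0$. For small $s>0$, the map $x'\mapsto y+x'-\sigma_s(x')$, computed in coordinates, therefore sends $D$ into itself. By Brouwer's theorem it has a fixed point $x'$, which satisfies $\sigma_s(x')=y$.

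The shortest geodesic from $x'$ to $S$ thus passes through $y$, and by uniqueness it continues along $\gamma$. So $x'=\gamma(\tau+s)$ and $d_S(x')=\tau+s<R$. This contradicts the choice of $\tau$.

(ii) Use normal coordinates at $q=\gamma(0)$. The vector $u=-\gamma'(0)$ is orthogonal to $T_qS$, by the first variation formula. For small $s>0$ put $q_s=\pi_S(su)$. Then $|q_s|\le2s$, so $\langle q_s,u\rangle=o(s)$.

At this scale distances are Euclidean up to $o(s)$. Hence $d(su,q_s)\le s$ gives $s^2+|q_s|^2\le s^2+o(s^2)$, that is, $q_s=o(s)$. The geodesics from $q_s$ through $su$ therefore have initial data converging to $(q,u)$. They are normal rays by (i), and a limit of normal rays is a normal ray. ∎

### A.2 Bounds on the sampling parameters

In the set case put $(h,\lambda,\mu)=(0,\varepsilon,\delta)$. In the manifold case take $h,\lambda$ from (4) and put $\mu=\lambda$. In both cases $h\oplus(R-\mu)=R-\delta$, and the function
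$$a(t)=h\oplus(\lambda+t),\qquad0\le t\le R,$$
is increasing with $a(0)=\varepsilon$. Put $\ell=(R+\lambda)/2$, which is less than $\pi/2$ if $\kappa=1$. By the double angle formulas, condition (2) for the pair $(\lambda,\mu)$ says exactly that
$$\ell\oplus\ell\le R-\mu.\tag{$\star$}$$

**Lemma 8.** *$S^\alpha\subseteq P^{a(\alpha)}$ for $0\le\alpha<R$.*

*Proof.* In the set case this is the triangle inequality. In the manifold case, $S\subseteq P^{a(0)}$, so it suffices to cover $\gamma(t)$ for a normal ray $\gamma$ and $0<t\le\alpha$. Choose $p\in P$ with $d(p,\gamma(0))\le\varepsilon$. Take $w$ at distance $h$ from $\bar\gamma(-\lambda)$ on the perpendicular to $\bar\gamma$. By Lemma 2(ii), (1) and (4),
$$d(p,\gamma(-R))\ge R-\delta=d(w,\bar\gamma(-R)).$$
If $d(p,\gamma(t))>a(t)=d(w,\bar\gamma(t))$, then Lemma 3 on $[-R,t]$ gives $d(p,\gamma(0))>a(0)=\varepsilon$, which is false. So $d(p,\gamma(t))\le a(t)\le a(\alpha)$. ∎

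*Proof of Propositions 5 and 6.* Let $\alpha\in[0,R)$ satisfy
$$(\lambda+\alpha)\oplus(R-\alpha)\le R-\mu,\tag{6}$$
with $\lambda+\alpha<\pi/2$ if $\kappa=1$. Applying $h\,\oplus$ to both sides gives $a(\alpha)\oplus(R-\alpha)\le R-\delta$. By Lemma 8, Theorem 4 applies with $r=a(\alpha)$.

For $\alpha=(R-\lambda)/2$, inequality (6) is $(\star)$, and $r=h\oplus\ell$. For $\kappa=0$, (6) is a quadratic inequality in $u=\lambda+\alpha$ whose solutions form the interval (3) for $(\lambda,\mu)$. It forces $\alpha\ge\mu\ge0$, and $u<R$ gives $\alpha<R$.

It remains to identify $(\star)$ with (5) in the manifold case. If $\kappa=0$, then $(\star)$ reads $\lambda\le(3-2\sqrt2)R$, and (4) gives $(R-\delta)^2-\varepsilon^2=R^2-2R\lambda$. This is (5).

If $\kappa=\pm1$, substitute $\operatorname{cs}\varepsilon=\operatorname{cs}h\operatorname{cs}\lambda$ and $\operatorname{cs}(R-\delta)=\operatorname{cs}h\operatorname{cs}(R-\lambda)$. The addition formulas give
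$$E=\operatorname{cs}h\,\big(2\operatorname{cs}(R-\lambda)-\operatorname{cs}(R+\lambda)\big),\qquad F=\kappa\operatorname{cs}h\,\operatorname{sn}(R-\lambda),$$
and so $\operatorname{cs}^2(R-\delta)+\kappa F^2=\operatorname{cs}^2h$. For $\kappa=1$ we have $E\ge0$, since $R\le\pi/2$. Thus (5) says $E\le\cos h$ if $\kappa=1$, and $E\ge\cosh h$ if $\kappa=-1$. This is (2) for $(\lambda,\lambda)$. ∎

### A.3 Tightness of the bounds on the sampling parameters

We assume the hypotheses of Proposition 7, so $(\star)$ fails. For $\kappa=1$ this gives $R-\mu<\ell\oplus\ell<\pi/2$, and hence $R-\delta<\pi/2$.

Fix a totally geodesic plane $\Pi\subseteq X^n$ and a point $z\in\Pi$. Let $Z\subseteq\Pi$ be the circle of radius $R-\delta$ about $z$. We write $b_j$ for the rank of $H_j$.

**Lemma 9.** *There are compact sets $T,C\subseteq X^n$ with the following properties.*

*(a) $T$ is path-connected, has reach at least $R$, and is a torus in the manifold case. Moreover $T\subseteq C^\varepsilon$ and $C\cup Z\subseteq T^\delta$.*

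*(b) For $0\le t\le R$, every point of $\Pi$ at distance $R-t$ from $z$ is at distance $a(t)$ from $C$.*

*(c) $C$ has at most two path components. For $r<h$, the set $C^r$ is disconnected. For $h\le r<R-\delta$, it is path-connected and $\pi_T$ maps $H_1(C^r)$ onto $H_1(T)$.*

*Proof. Set case.* Let $\rho=R+\varepsilon$ if $\kappa\le0$, and $\rho=\pi$ if $\kappa=1$. Put
$$T=\{x:R\le d(z,x)\le\rho\},\qquad C=\{x:R+\varepsilon\le d(z,x)\le\rho\}.$$
Closest points are found radially, $C$ is a deformation retract of $T$, and $h=0$. All three properties follow.

*Manifold case.* Take a totally geodesic $X^3\supseteq\Pi$, and let $K\subseteq\Pi$ be the circle of radius $2R$ about $z$. Put
$$T=\{x\in X^3:d(x,K)=R\},\qquad C=\{x\in X^3:d(x,K)=R-\delta,\ d(x,\Pi)\ge h\}.$$
Both sets are invariant under rotation about the axis through $z$ perpendicular to $\Pi$. Distances grow with the angle of rotation, so closest points can be found within a meridian half-plane. Such a half-plane meets $K$ in a point $c$ and $T$ in the circle of radius $R$ about $c$. It meets $C$ in two opposite arcs of the circle of radius $R-\delta$ about $c$.

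The axis is at distance $2R$ from $c$; for $\kappa=1$ this uses $R\le\pi/4$. So $T$ is a torus. A point of $X^3$ at distance less than $R$ from $T$ lies neither on the axis nor on $K$, and thus has a unique closest point. The same follows in $X^n$, because $d(x,y)=d(x,x')\oplus d(x',y)$ when $y\in X^3$ and $x'$ is the projection of $x$ to $X^3$.

Let $\gamma$ be the geodesic with $\gamma(-R)=c$ and $\gamma(R)=z$. By (4), the point $w$ at height $h$ above $\gamma(-\lambda)$ is an end of one arc, and the other three ends are its mirror images. Let $\theta$ be the angle at $c$ between $w$ and $z$. The distance between points of two concentric circles grows with the angle at the centre. Hence $d(\gamma(t),C)=d(\gamma(t),w)=a(t)$, which is (b). Every point of the outer circle is within angle $\theta$ of an arc, and so within distance $d(\gamma(0),w)=\varepsilon$ of $C$. The inclusion $C\cup Z\subseteq T^\delta$ is immediate, and (a) follows.

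The two halves of $C$ lie on opposite sides of $\Pi$, at distance at least $h$ from it. So $C^r$ is disconnected for $r<h$. For $r\ge h$, it contains the two chords of length $2h$ that join the ends of the arcs. The arcs and chords form a loop that winds once around $c$, and so projects to a meridian of $T$. The orbit of $w$ projects to a longitude. This proves (c). ∎

Call a pair $p,\tilde p\in Z$ *bad at $r$* if $B(p,r)\cap B(\tilde p,r)$ is non-empty and disjoint from $C^r$. We allow $p=\tilde p$.

**Lemma 10.** *There are finitely many pairs such that, for each $r\in[0,R-\delta)$, one of them is bad at $r$.*

*Proof.* Fix a radius of $Z$. For $\delta\le t\le R$, let $x_t$ be its point at distance $R-t$ from $z$. Let $p_t,\tilde p_t$ be the ends of the chord of $Z$ perpendicular to this radius at $x_t$. The half-length $m(t)$ of the chord runs continuously from $0$ to $R-\delta$, and $m(t)\oplus(R-t)=R-\delta$.

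Equal legs minimize the hypotenuse and $(\star)$ fails, so
$$a(t)\oplus(R-t)=h\oplus(\lambda+t)\oplus(R-t)\ \ge\ h\oplus\ell\oplus\ell\ >\ h\oplus(R-\mu)=R-\delta .$$
Hence $a(t)>m(t)$. The balls of radius $m(t)$ about $p_t$ and $\tilde p_t$ meet only in $x_t$, and $d(x_t,C)=a(t)$ by (b). So
$$B(p_t,r)\cap B(\tilde p_t,r)\cap C^r=\emptyset\qquad\text{for }r=m(t).$$
By compactness of $[\delta,R]$ and $C$, there is an $\eta>0$ such that this intersection is still empty for $r=m(t)+\eta$ and all $t$. The pair $p_t,\tilde p_t$ is then bad throughout $[m(t),m(t)+\eta]$. Take the pairs whose half-lengths are the multiples of $\eta$ in $[0,R-\delta]$. ∎

**Lemma 11.** *Let $h\le r<R-\delta$, and let $p,\tilde p$ be bad at $r$. Then $Y=(C\cup\{p,\tilde p\})^r$ is disconnected, or $b_1(Y)>b_1(T)$.*

*Proof.* Write $A=C^r$, $B=B(p,r)$ and $\tilde B=B(\tilde p,r)$. By (b), $p$ and $\tilde p$ are equally far from $C$. So either both balls miss $A$, and $Y$ is disconnected, or both meet $A$.

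In the second case, $\tilde B\cap A$ and $\tilde B\cap B$ are disjoint closed sets. Choose a continuous $g:\tilde B\to[0,1]$ equal to $0$ on the first and $1$ on the second. Define a continuous map $f:Y\to\mathbb R/\mathbb Z$ by $f=g$ on $\tilde B$ and $f=0$ on $A\cup B$.

Consider a loop that runs from $A$ through $\tilde B$ to $\tilde B\cap B$, returns through $B$ to $A$, and closes up in $A$. It has degree $1$ under $f$. Loops in $A$ have degree $0$, and by (c) their projections generate $H_1(T)$. Hence $(\pi_T,f)$ induces a surjection $H_1(Y)\to H_1(T)\times\mathbb Z$. ∎

*Proof of Proposition 7.* A *block* is a shape together with a sample. Take the block $(T,C)$, and one block $(T,C\cup\{p,\tilde p\})$ for each pair from Lemma 10. Call these $k$ blocks the main blocks. Add $3k+1$ copies of the block $(T_0,T_0^\delta)$, where $T_0$ is chosen as follows.

- In the manifold case, $T_0$ is the union of two concentric spheres in $X^3$, of radii $R$ and $3R$.
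- In the set case with $\kappa\le0$, it is the same union in $X^n$.
- In the set case with $\kappa=1$, it is the spherical cap $T$.

In each case $T_0$ has reach at least $R$. Place the shapes at mutual distances at least $2R$, on separate spheres if $\kappa=1$. Let $S$ be the union of the shapes and $P$ the union of the samples. Assumption 1 holds by (a).

If $r<R-\delta$, the thickened samples of different blocks are disjoint, and $T_0^{\delta+r}$ deformation-retracts onto $T_0$. In particular, each thickened sample has at least as many components as its shape. We distinguish three ranges of $r$.

*Range $r<\min(h,R-\delta)$.* By (c), the block $(T,C)$ contributes an extra component, so $b_0(P^r)>b_0(S)$.

*Range $h\le r<R-\delta$.* By (c), the first Betti number of each thickened sample is at least that of its shape. By Lemmas 10 and 11, some block has an excess in $b_0$ or in $b_1$. So $b_0(P^r)>b_0(S)$ or $b_1(P^r)>b_1(S)$.

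*Range $r\ge R-\delta$.* If $T_0$ is a pair of spheres, then $T_0^{\delta+r}$ is path-connected. The sample of a main block has at most four path components. Therefore
$$b_0(P^r)\le4k+(3k+1)<k+2(3k+1)=b_0(S).$$
If $T_0$ is a cap, then $T_0^{\delta+r}$ is a whole $n$-sphere, while $S$ is a disjoint union of caps. So $H_n(P^r)\ne0=H_n(S)$. ∎

**Remark 12.** If $\kappa\le0$ and $\delta\ge\varepsilon$, the shell $T$ of the set case can be replaced by its inner boundary sphere, and Lemma 9 still holds. So in that range (2) is tight for manifolds too, as observed for $\kappa=0$ in [3].

## Appendix II: The restrictions in positive curvature

**The assumption $R+\varepsilon<\pi$.** Let $S$ be the north pole of the unit sphere, whose reach is $R=\pi$. Let $P$ consist of two opposite points of the equator, and take $\varepsilon=\delta=\pi/2$. Then (2) holds. However, $P^r$ is a pair of disjoint discs for $r<\pi/2$ and the whole sphere otherwise, so it is never contractible. Proposition 5 therefore fails if the assumption is dropped.

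For the radius $r=(R+\varepsilon)/2$, the assumption amounts to $r<\pi/2$. The geometric argument of [3] uses this tacitly when it substitutes its distance bounds into the spherical law of cosines. It also uses $\alpha<R$, which we have included in Theorem 4.

**The assumption $R\le\pi/4$.** The tori of [3], like ours, are tubes of radius $R$ about a circle of radius $2R$. For $\pi/4<R\le\pi/2$, that circle lies at distance $\pi-2R<2R$ from its axis in the unit $3$-sphere. The tube is then not a torus of reach $R$. Tightness for manifolds is stated in [3] without a restriction on $R$, but in this range it is established neither there nor here.
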